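\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\DP}{D_{\mathrm P}}
\newcommand{\DL}{D_{\mathrm L}}
\newcommand{\Iop}{\mathbf I}
\newcommand{\Jop}{\mathbf J}
\newcommand{\Rop}{\mathbf R}
\newcommand{\Pop}{\mathbf P}
\newcommand{\Kop}{\mathbf K}
\newcommand{\Uop}{\mathbf U}
\newcommand{\Vop}{\mathbf V}

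\begin{document}

\title[Irregular crosses and the Klein-Gordon equation]{Irregular crosses and the Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the hyperbola $x_1x_2=1$ and $\Gamma_+$ its positive branch. We study the absolutely continuous measures on these curves whose Fourier transforms vanish on a cross $(A\times\{0\})\cup(\{0\}\times B)$. For $A=\alpha\Z$ and $B=\beta\Z$, Canto-Mart\'\i n, Hedenmalm and Montes-Rodr\'\i guez showed that such measures form an infinite-dimensional space when $\alpha\beta>1$ (for $\Gamma$) and when $\alpha\beta>4$ (for $\Gamma_+$). We obtain the same thresholds with no arithmetic, separation or gap condition. For $\Gamma$, it is enough that $a_n/n\to\alpha$ and $b_n/n\to\beta$; for such crosses, solutions with exponential decay along the axes exist precisely when $\alpha\beta>1$. For $\Gamma_+$, we allow $|a_n-\alpha n|,|b_n-\beta n|\le\omega(|n|)$ with $\omega$ nondecreasing. All these crosses admit compactly supported solutions if and only if $\alpha\beta>4$ and $\sum\omega(n)/n^2<\infty$, and then there is an infinite-dimensional space of smooth ones.
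\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Heisenberg uniqueness pairs}
One form of the uncertainty principle says that a measure carried by a curve cannot have too many zeros in its Fourier transform
\[
\widehat\mu(x,y)=\int\e^{\ii\pi(xx_1+yx_2)}\dd\mu(x_1,x_2).
\]
Given a curve $\Gamma$ and a set $\Lambda\subset\R^2$, write $\AC(\Gamma;\Lambda)$ for the space of finite complex measures on $\Gamma$, absolutely continuous with respect to arc length, with $\widehat\mu=0$ on $\Lambda$. If this space is trivial, $(\Gamma,\Lambda)$ is called a \emph{Heisenberg uniqueness pair} \cite{HM1}.

In this paper $\Gamma$ is the hyperbola $x_1x_2=1$, and $\Gamma_+$ is the branch with $x_1>0$. Then $u=\widehat\mu$ solves the Klein-Gordon equation $u_{xy}+\pi^2u=0$. The set $\Lambda$ is a \emph{cross} on the characteristic axes,
\[
\Lambda_{A,B}=(A\times\{0\})\cup(\{0\}\times B),
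\]
where $A,B\subset\R$ have finitely many points in each bounded interval.

\subsection{Lattice-crosses}
For lattices the picture is complete; see \cite{HM1,HM2} and \cite{CHM}.

\begin{thml}[Hedenmalm, Montes-Rodr\'\i guez]\label{A}
Let $\Lambda=\Lambda_{\alpha\Z,\beta\Z}$. Then $\AC(\Gamma;\Lambda)=\{0\}$ if and only if $\alpha\beta\le1$. The space $\AC(\Gamma_+;\Lambda)$ is trivial for $\alpha\beta<4$ and one-dimensional for $\alpha\beta=4$.
\end{thml}

\begin{thml}[Canto-Mart\'\i n, Hedenmalm, Montes-Rodr\'\i guez]\label{B}
Let $\Lambda=\Lambda_{\alpha\Z,\beta\Z}$. Then $\AC(\Gamma;\Lambda)$ is infinite-dimensional for $\alpha\beta>1$, and $\AC(\Gamma_+;\Lambda)$ is infinite-dimensional for $\alpha\beta>4$.
\end{thml}

Theorem \ref{B} is proved by periodization and the spectral theory of Perron-Frobenius operators, so the lattice structure is essential to the argument. For the branch, it has been extended to shifted lattices, by Giri \cite{Giri} in special cases and by Wan \cite{Wan} for all shifts. We know of no corresponding result for non-periodic crosses. For the whole hyperbola, Radchenko and Ramos \cite{RR} adapted the iteration of Kulikov, Nazarov and Sodin \cite{KNS} and obtained the following.

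\begin{thml}[Radchenko, Ramos]\label{C}
If $A=\{a_n\}_{n\in\Z}$ and $B=\{b_n\}_{n\in\Z}$ are increasing, and both $a_{n+1}-a_n$ and $b_{n+1}-b_n$ have lower limit greater than $1$ as $|n|\to\infty$, then $\AC(\Gamma;\Lambda_{A,B})\ne\{0\}$.
\end{thml}

This hypothesis restricts every distant gap. It fails for a union of two incommensurable lattices, or for a Poisson process, however small the density. We shall see that only the density matters.

\subsection{Crosses without lattice structure}
Let $\R_+=(0,\infty)$ and $A_\pm=(\pm A)\cap\R_+$, and define $B_\pm$ likewise. For $E\subset\R_+$ put $n_E(r)=\#(E\cap(0,r])$. The \emph{upper density} is $\overline D(E)=\limsup_{r\to\infty}n_E(r)/r$. If the limit exists and is finite, we call it the \emph{density} $D(E)$. We measure clustering by the excess
\[
\Delta_E(d,r)=\sup\big\{\#(E\cap I)-d|I|:\ I\subset[0,r]\text{ an interval}\big\},
\]
and we set
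\[
\DP(E)=\inf\{d>0:\Delta_E(d,r)=o(r)\},\qquad
\DL(E)=\inf\Big\{d>0:\int_1^\infty\frac{\Delta_E(d,r)}{r^2}\dd r<\infty\Big\}.
\]
The number $\DP$ is P\'olya's maximal density, and it equals $D(E)$ whenever the latter exists. The number $\DL$ is defined by a condition of Levinson type. We have $\overline D\le\DP\le\DL$, and $\DL$ is at most the upper Beurling density. A hypothesis on a product of two densities is understood to include that both are finite.

\begin{thm}\label{main1}
The space $\AC(\Gamma;\Lambda_{A,B})$ is infinite-dimensional if
\[
\DP(A_+)\DP(B_-)<1 .
\]
It is also infinite-dimensional if $\overline D(A_+)\overline D(B_-)<1/11$. Both assertions remain true with $(A_-,B_+)$ in place of $(A_+,B_-)$.
\end{thm}

Nothing is assumed about the two remaining half-axes. The constant $1$ is sharp by Theorem \ref{A}, and Theorem \ref{main1} contains Theorem \ref{C}. The solutions that we construct decay exponentially along the axes. In that class the density condition is also necessary, for each individual cross.

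\begin{thm}\label{main2}
Suppose that $A_\pm$ and $B_\pm$ have densities. The measures $\mu\in\AC(\Gamma;\Lambda_{A,B})$ for which $\widehat\mu$ decays exponentially along both axes form an infinite-dimensional space if
\[
\min\{D(A_+)D(B_-),\,D(A_-)D(B_+)\}<1,
\]
and otherwise only $\mu=0$ has this property. Moreover, if $D(A_+)D(B_-)<1$, then $1-D(A_+)D(B_-)$ is the supremum of $\sigma\tau$ over those $\sigma,\tau>0$ for which some $\mu\in\AC(\Gamma;\Lambda_{A,B})$, with $\widehat\mu(x,0)\not\equiv0$ on $x>0$, satisfies
\begin{equation}\label{decay}
\widehat\mu(x,0)=O(\e^{-\pi\sigma x}),\qquad \widehat\mu(0,-x)=O(\e^{-\pi\tau x}),\qquad x\to+\infty.
\end{equation}
\end{thm}

On the branch, our condition involves all four half-axes.

\begin{thm}\label{main3}
Suppose that
\[
\DL(A_+)\DL(B_-)<\tfrac14\quad\text{and}\quad \DL(A_-)\DL(B_+)<\tfrac14 .
\]
Then $\AC(\Gamma_+;\Lambda_{A,B})$ contains an infinite-dimensional space of measures with compactly supported $C^\infty$ densities.
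\end{thm}

The constant $\frac14$ is sharp by Theorem \ref{A}. For compactly supported measures, the integral condition in the definition of $\DL$ is sharp as well.

\begin{cor}\label{cor}
Let $\alpha,\beta>0$, and consider sets $A=\{a_n\}_{n\in\Z}$, $B=\{b_n\}_{n\in\Z}$.

\noindent$(a)$ If $a_n/n\to\alpha$ and $b_n/n\to\beta$ as $|n|\to\infty$, and $\alpha\beta>1$, then $\AC(\Gamma;\Lambda_{A,B})$ is infinite-dimensional.

\noindent$(b)$ Let $\omega\ge0$ be nondecreasing on $[0,\infty)$. The following are equivalent:

$(i)$ whenever $|a_n-\alpha n|\le\omega(|n|)$ and $|b_n-\beta n|\le\omega(|n|)$ for all $n$, the space $\AC(\Gamma_+;\Lambda_{A,B})$ contains a nonzero compactly supported measure;

$(ii)$ for all such $A,B$, it contains an infinite-dimensional space of measures with compactly supported $C^\infty$ densities;

$(iii)$ $\alpha\beta>4$ and $\sum_{n\ge1}\omega(n)/n^2<\infty$.
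\end{cor}

By duality, Theorems \ref{main1} and \ref{main3} show that the weak-star closed span of the functions $\e^{\ii\pi at}$, $a\in A$, and $\e^{\ii\pi b/t}$, $b\in B$, has infinite codimension in $L^\infty(\R)$ and $L^\infty(\R_+)$, respectively.

\subsection{Discussion of the method}
Exponentials with frequencies of density $d$ are governed by an interval of length $2d$. Below the threshold, the intervals attached to the two axes can be placed where the inversion $t\mapsto-1/t$ strictly improves regularity. The interaction between the axes is then compact, and Fredholm theory applies.

Correcting on the two axes in turn is the idea of \cite{KNS} and \cite{RR}. These papers interpolate at single nodes, which requires separation, whereas we integrate around whole clusters. Extending a function prescribed on a free interval is the scheme of \cite{CHM}. The decay relation in Theorem \ref{main2} is a counterpart of a theorem of Lysen \cite{Lys} on Fourier uniqueness in the Hardy class, proved there for separated sequences with bounded discrepancy. Our converse uses an indicator argument of the same kind.

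\subsection{Structure of the paper}
Section \ref{s2} fixes notation. Section \ref{s3} contains the tools for the whole hyperbola, and Section \ref{s4} those for the branch. The main results are proved in Section \ref{s5}. In Section \ref{s6} we state what remains open.

\section{Preliminaries}\label{s2}

\subsection{Symmetries}
We identify $\mu$ with its density $f\in L^1(\R)$ in the parameter $t=x_1$, so that
\[
\widehat\mu(x,y)=u_f(x,y):=\int_\R f(t)\e^{\ii\pi(xt+y/t)}\dd t .
\]
Measures on $\Gamma_+$ correspond to $f\in L^1(\R_+)$. We write $\widehat f(x)=u_f(x,0)$, so the inversion formula reads $f(t)=\frac12\int\widehat f(x)\e^{-\ii\pi xt}\dd x$. The operators
\[
\Rop f(t)=f(-t),\qquad \Jop f(t)=t^{-2}f(-1/t)
\]
are commuting isometric involutions of $L^1(\R)$, and
\begin{equation}\label{sym}
u_{\Rop f}(x,y)=u_f(-x,-y),\qquad u_{\Jop f}(x,y)=u_f(-y,-x).
\end{equation}
Dilating $f$ shows that the problem is unchanged when $(A,B)$ is replaced by $(\lambda A,B/\lambda)$, $\lambda>0$. We write $\iota(z)=-1/z$, and $\C_\pm$ for the upper and lower half-planes. The letters $C,c$ denote positive constants that may change from line to line.

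\subsection{Canonical products}
Let $0<\lambda_1\le\lambda_2\le\dots$ have counting function $n(r)$, and put $L(w)=\prod(1-w^2/\lambda_j^2)$. We use the following classical facts \cite[Chapters I, II]{Levin}. The exponential type of $L$ is at most $\pi\limsup n(r)/r$. If $n(r)/r\to d<\infty$, then for every $\varepsilon>0$,
\begin{equation}\label{canon}
|L(w)|\le C_\varepsilon\e^{\pi d|\im w|+\varepsilon|w|},\qquad
\lim_{r\to\infty}\frac{\log|L(r\e^{\ii\theta})|}{r}=\pi d|\sin\theta|\quad(\theta\notin\pi\Z),
\end{equation}
and $\log|L(w)|\ge-C|w|$ on a sequence of circles $|w|=r_k\to\infty$.

If $\DP(E)<d$, then $E$ is contained in a sequence of density $d$, with repetitions allowed. Indeed, $m(r)=\lfloor\sup_{0\le s\le r}(ds-n_E(s))\rfloor$ is a counting function, and
\[
dr-1\le n_E(r)+m(r)\le dr+\Delta_E(d,r).
\]

\section{Exponential sums in the upper half-plane}\label{s3}

\subsection{Propagation of bounds}
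For $E\subset\R_+$, let $\mathcal P_E$ be the linear span of the functions $\e^{\ii\pi az}$ with $a\in E\cup\{0\}$. We say that a compact set $K$ \emph{controls} an open set $G$ for $E$ if for each compact $G'\subset G$ there is a constant $C$ with
\[
\sup_{G'}|g|\le C\sup_K|g|,\qquad g\in\mathcal P_E .
\]
This relation is preserved when $K$ and $G$ are translated by the same complex number. The next lemma belongs to Leont'ev's theory of Dirichlet polynomials (cf.\ \cite{Leo}). We include a proof.

\begin{lem}\label{leo}
$(i)$ If $\DP(E)<d$, then any closed rectangle $K$ with $[-d,d]$ in its interior controls $\C_+$ for $E$.

\noindent$(ii)$ If $\overline D(E)<d$, then the disk $K=\{|z|\le d\}$ controls the sector $\{\im z>|\re z|\}$ for $E$.
\end{lem}

\begin{proof}
In case $(i)$, let $L$ be the canonical product of a sequence of density $d$ containing $E$, and choose $\theta\in(0,\pi/2)$ so small that $G'\subset\{\im z>|\re z|\tan\theta\}$. In case $(ii)$, let $L$ be the product of $E$ itself and take $\theta=\pi/4$. Choose $r_0>0$ such that $L\neq0$ in $|w|\le r_0$. Put
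\[
S=\{|\arg w|<\theta\}\cup\{|w|<r_0\},\qquad L_0(w)=wL(w).
\]
Then $|L_0|\ge c$ on $\partial S$. In case $(i)$ this follows from \eqref{canon}, and in case $(ii)$ every factor of $L$ has modulus at least $1$ on the rays $\arg w=\pm\pi/4$. Also, $|\e^{\ii\pi wz}|\le C\e^{-c|w|}$ for $w\in\overline S$ and $z\in G'$. For $z\in G'$ define
\[
\Psi_z(\xi)=1_S(\xi)\e^{\ii\pi\xi z}-\frac{L_0(\xi)}{2\pi\ii}\int_{\partial S}\frac{\e^{\ii\pi wz}\dd w}{L_0(w)(w-\xi)},\qquad \xi\in\C\setminus\partial S .
\]
The jumps of the two terms across $\partial S$ cancel, so $\Psi_z$ extends to an entire function. Moreover, $\Psi_z(a)=\e^{\ii\pi az}$ for $a\in E\cup\{0\}$.

We have $|\Psi_z(\xi)|\le C+C|L_0(\xi)|/\dist(\xi,\partial S)$. The sub-mean value property of $|\Psi_z|^{1/2}$ on disks of radius $1$ improves this to
\[
|\Psi_z(\xi)|\le C+C\sup_{|w-\xi|\le1}|L_0(w)|,
\]
uniformly in $z\in G'$. Hence the Borel transform of $\Psi_z$, taken with the kernel $\e^{-\ii\pi\xi\zeta}$, is holomorphic outside a fixed compact subset of the interior of $K$, and it is bounded on $\partial K$ uniformly in $z$. P\'olya's representation gives measures $m_z$ on $\partial K$ with $\|m_z\|\le C$ and $\Psi_z(\xi)=\int\e^{\ii\pi\xi\zeta}\dd m_z(\zeta)$. Thus $g(z)=\int g\dd m_z$ for all $g\in\mathcal P_E$.
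\end{proof}

\subsection{A criterion for infinite dimension}

\begin{prop}\label{crit}
Let $K_1,K_2\subset\C_+$ be closed disks or rectangles, and let $G_1,G_2\subset\C_+$ be open. Suppose that $K_1$ controls $G_1$ for $A_+$, that $K_2$ controls $G_2$ for $B_-$, and that
\[
\iota(K_1)\subset G_2,\qquad \iota(K_2)\subset G_1,\qquad K_1\cap\iota(K_2)=\emptyset,\qquad \partial K_1\cap G_1\ne\emptyset .
\]
Put $K=K_1\cup\iota(K_2)$. Then there is an infinite-dimensional space of $f\in L^1(\R)$ such that $u_f$ vanishes on $\Lambda_{A,B}$ and on the quadrant $x\le0\le y$, and such that \eqref{decay} holds with $\sigma=\min_K\im z$ and $\tau=\min_K\im\iota(z)$.
\end{prop}

\begin{proof}
Let $X_1$ be the closure of $\mathcal P_{A_+}$ in $C(K_1)$, and $X_2$ the closure of $\mathcal P_{B_-}$ in $C(K_2)$. Each element of $X_j$ extends holomorphically to the union of $G_j$ and the interior of $K_j$, with bounds on compact subsets of $G_j$. Consider the operator
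\[
X_1\oplus X_2\to C(K)=C(K_1)\oplus C(\iota(K_2)),\qquad (g,h)\mapsto g+h\circ\iota .
\]
It is the sum of the isomorphic embedding $(g,h)\mapsto(g|_{K_1},\,h\circ\iota|_{\iota(K_2)})$ and the operator $(g,h)\mapsto(h\circ\iota|_{K_1},\,g|_{\iota(K_2)})$. The latter is compact by Montel's theorem. Therefore the range $Y$ is closed.

Take an open disk $O\subset G_1\cap\iota(G_2)$, centered at a point of $\partial K_1$ and disjoint from $\iota(K_2)$, and fix $\zeta\in O\setminus K_1$. Every element of $Y$ continues holomorphically from the interior of $K_1$ to $O$. So the functions $(z-\zeta)^{-n}$, $n\ge1$, are linearly independent modulo $Y$. By the Hahn-Banach theorem, for each $N$ there are measures $\nu_1,\dots,\nu_N$ on $K$ that annihilate $Y$ and satisfy $\int(z-\zeta)^{-n}\dd\nu_j(z)=\delta_{jn}$ for $1\le j,n\le N$. Put
\[
f_j(t)=\frac1{2\pi\ii}\int_K\frac{\dd\nu_j(z)}{t-z}.
\]
These functions are holomorphic in the connected set $\C\setminus K$. Their Taylor coefficients at $\zeta$ show that they are linearly independent there, and hence on $\R$.

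Since $1\in Y$, we have $\nu_j(K)=0$. Thus $f_j(t)=O(t^{-2})$ and $f_j\in L^1(\R)$. For the same reason we may subtract $(t\pm\ii)^{-1}$ from the kernel. Cauchy's formula then gives $\int_\R f_jH\dd t=\int H\dd\nu_j$ for $H\in H^\infty(\C_+)$, and $\int_\R f_jH\dd t=0$ for $H\in H^\infty(\C_-)$. Consequently $u_{f_j}=0$ for $x\le0\le y$, while
\[
u_{f_j}(x,-y)=\int_K\e^{\ii\pi(xz+y\iota(z))}\dd\nu_j(z),\qquad x,y\ge0 .
\]
This yields both the vanishing on $\Lambda_{A,B}$ and the decay.
\end{proof}

\subsection{The limit on decay}

\begin{prop}\label{conv}
Suppose that $A_+$ and $B_-$ have densities $p$ and $q$. Let $u=u_f$ vanish on $\Lambda_{A,B}$ and satisfy \eqref{decay} with $\sigma,\tau>0$. If $u(x,0)\not\equiv0$ for $x>0$, then $\sigma\tau\le1-pq$.
\end{prop}

\begin{proof}
The functions
\[
\Phi(z)=\int_0^\infty u(x,0)\e^{-\ii\pi xz}\dd x,\qquad
\Phi_*(w)=\int_0^\infty u(0,-y)\e^{-\ii\pi yw}\dd y
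\]
are holomorphic for $\im z<\sigma$ and $\im w<\tau$, respectively. For $z\in\C_-$, Fubini's theorem gives
\[
\Phi(z)=\frac\ii\pi\int_\R\frac{f(t)\dd t}{t-z},\qquad
\Phi_*(\iota(z))=\frac\ii\pi\int_\R\frac{tzf(t)\dd t}{t-z}=\frac\ii\pi u(0,0)z+z^2\Phi(z).
\]
Hence $\Phi$ extends holomorphically, with $\Phi(\infty)=0$, to the complement of the compact convex set
\[
K=\Big\{z:\ \im z\ge\sigma,\ \Big|z-\frac\ii{2\tau}\Big|\le\frac1{2\tau}\Big\}.
\]
Since $\Phi\not\equiv0$, this set is nonempty, and so $\sigma\tau\le1$. In particular, the suprema of the rates allowed in \eqref{decay} are finite. From now on $\sigma,\tau$ denote these suprema, which only strengthens the assertion. The function $\Phi$ is still holomorphic off $K$.

Integrating around $K$, we obtain an entire function $F(w)=\frac12\oint\Phi(z)\e^{\ii\pi wz}\dd z$ of exponential type. It equals $u(x,0)$ for $w=x>0$, by uniqueness of the Laplace transform. Its indicator $h_F(\theta)=\limsup_{r\to\infty} r^{-1}\log|F(r\e^{\ii\theta})|$ satisfies $h_F(0)=-\pi\sigma$. The lowest part of $K$ is a horizontal segment of half-length $\rho=(\sigma/\tau-\sigma^2)^{1/2}$, so as $\theta\to0$,
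\[
h_F(\theta)\le\pi\max_{z\in K}(-\im z\cos\theta-\re z\sin\theta)\le-\pi\sigma\cos\theta+\pi\rho|\theta|+o(\theta).
\]

Let $L$ be the canonical product of $A_+$. The quotient $Q=F/L$ is holomorphic for $\re w\ge0$. By \eqref{canon}, $h_F(0)\le h_Q(0)$, and $h_Q(\pm\theta)=h_F(\pm\theta)-\pi p\sin\theta$ for small $\theta>0$. The lower bound for $L$ on circles allows us to apply the Phragm\'en-Lindel\"of principle to $Q$ in the sector $|\arg w|\le\theta$, which gives $2h_Q(0)\cos\theta\le h_Q(\theta)+h_Q(-\theta)$. Letting $\theta\to0$, we get $p\le\rho$.

As $\tau<\infty$, the same argument applies to $\Jop f$, and by \eqref{sym} it gives $q\le(\tau/\sigma-\tau^2)^{1/2}$. The product of the two inequalities is $pq\le1-\sigma\tau$.
\end{proof}

\section{Interpolation by compactly supported functions}\label{s4}

\subsection{Weights}
A nonzero $f\in L^1(\R_+)$ cannot have an exponentially decaying Fourier transform. On the branch we therefore need slower weights. Call a continuous function $W$ on $[0,\infty)$ \emph{admissible} if $W>0$ on $\R_+$ and
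\begin{equation}\label{adm}
\lambda^{1/2}W(r)\le W(\lambda r)\le\lambda^2W(r)\quad(\lambda\ge1),\qquad\int_0^\infty\frac{W(r)}{r^2}\dd r<\infty .
\end{equation}
Such a function is increasing and Lipschitz, with $W(0)=0$, and $c\sqrt r\le W(r)=o(r)$ for large $r$. By treating separately the case where $s$ is less than a small multiple of $r$, we see that for each $\varepsilon\in(0,1)$ there is $M_\varepsilon\ge1$ with
\begin{equation}\label{sub}
(1-\varepsilon)W(r+s)\le W(r)+M_\varepsilon W(s),\qquad r,s\ge0 .
\end{equation}

\begin{lem}\label{weights}
$(i)$ If $\Delta\ge0$ is nondecreasing and $\int_1^\infty\Delta(r)r^{-2}\dd r<\infty$, then $\Delta(r)=o(W(r))$ for some admissible $W$.

\noindent$(ii)$ If $W$ is admissible and $M,b>0$, there is $\chi\in C^\infty(\R)$, supported in $[-b,b]$, with $\widehat\chi(0)=1$ and $|\widehat\chi(z)|\le C\e^{\pi b|\im z|-MW(|z|)}$ on $\C$.
\end{lem}

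\begin{proof}
$(i)$ Choose $c_k>0$ with $\sum c_k2^{-k}<\infty$ and $\Delta(2^{k+1})=o(c_k)$. Then
\[
W(r)=\sum_{k\ge0}c_k\min\{(2^{-k}r)^{1/2},(2^{-k}r)^2\}
\]
is admissible, and $W(r)\ge c_k$ for $r\ge2^k$.

$(ii)$ This is Ingham's construction \cite{Ing}. Put $N_k=\lceil MW(2^{k+1})\rceil$, choose $k_0$ with $\e\sum_{k\ge k_0}N_k2^{-k}\le\pi b$, and let
\[
\widehat\chi(z)=\prod_{k\ge k_0}\Big(\frac{\sin(\e2^{-k}z)}{\e2^{-k}z}\Big)^{N_k}.
\]
Since $|\sin w/w|\le\e^{|\im w|}\min\{1,1/|w|\}$, the $k$th factor supplies a gain of $\e^{-N_k}$ for $2^k\le|z|\le2^{k+1}$. Now apply the Paley-Wiener theorem.
\end{proof}

\subsection{A generating function}
We complete $E$ to a zero set whose moments match those of Lebesgue measure on short intervals. This is a version of the standard atomization method for subharmonic functions (cf.\ \cite{LM}).

\begin{lem}\label{gen}
Let $W$ be admissible, let $0<d<d'$, and suppose that $\Delta_E(d,r)=o(W(r))$. There is $C_0=C_0(d,d')$ with the following property. For each $\delta>0$, with $\ell=\delta W$, there is an entire function $L$ that vanishes on $E$, has all its zeros in $\R\setminus\{0\}$, and satisfies
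\begin{align}
\log|L(z)|&\le\pi d'|\im z|+C_0\ell(|z|)+O(1),&&z\in\C,\label{up}\\
\log|L(z)|&\ge-C_0\ell(|z|),&&|\im z|\ge\ell(|\re z|),\ |z|\text{ large}.\label{low}
\end{align}
\end{lem}

\begin{proof}
In this proof, $C$ depends only on $d,d'$. Put $\eta=(d'-d)/(2d')$. Starting from a large $r_0$, define
\[
N_j=\lceil d'\ell(r_j)\rceil,\qquad \ell_j=N_j/d',\qquad r_{j+1}=r_j+\ell_j,\qquad I_j=[r_j,r_{j+1}),
\]
and let $n_j=\#(E\cap I_j)\le d\ell_j+\Delta_E(d,r_{j+1})$. If $r_0$ is large enough, then for all $j$,
\[
\ell(r_j)\le\ell_j\le2\ell(r_j),\qquad \ell_j\le\frac{\eta r_j}4,\qquad n_j\le(1-\eta)N_j,
\]
and also $\sum_j\ell_j^2/r_j^2\le C\int_{r_0}^\infty\ell(s)s^{-2}\dd s\le1$.

Add to $E\cap I_j$ a point $\xi_j$ of multiplicity $N_j-n_j$, determined by
\[
\frac{N_j-n_j}{\xi_j}+\sum_{a\in E\cap I_j}\frac1a=d'\int_{I_j}\frac{\dd s}s .
\]
Subtracting $N_j/r_j$ from both sides, we find that $|1/\xi_j-1/r_j|\le\ell_j/(\eta r_j^2)$. Hence $\xi_j$ lies in the interval
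\[
I_j^*=[r_j-2\ell_j/\eta,\,r_j+2\ell_j/\eta]\subset[r_j/2,2r_j].
\]
Let $\nu_j$ be the counting measure of these $N_j$ points, minus $d'1_{I_j}\dd s$. It is carried by $I_j^*$, has total variation at most $2N_j$, and annihilates the functions $1$ and $1/s$.

For nonreal $z$, put $U_j(z)=\int\log|1-z/s|\dd\nu_j(s)$. As a function of $v=1/s$, the integrand has second derivative of modulus at most $|z|^2s^2/|s-z|^2$, and $v$ ranges over an interval of length at most $C\ell_j/r_j^2$. Taylor's formula gives
\begin{equation}\label{Uj}
|U_j(z)|\le\frac{C\ell_j^3|z|^2}{r_j^2\dist(z,I_j^*)^2}.
\end{equation}

Let $R=|z|$ be large and $|\im z|\ge\ell(|\re z|)$, so that $|\im z|\ge\ell(R)/4$. If $r_j\le R/4$, the right side of \eqref{Uj} is at most $C\ell_j^3/r_j^2$. If $r_j\ge4R$, it is at most $CR^2\ell_j^3/r_j^4$. By \eqref{adm}, both bounds are at most $C\ell(R)\ell_j^2/r_j^2$, so these terms sum to at most $C\ell(R)$. For the remaining $j$, the spacings $\ell_j$ are comparable to $\ell(R)$, and
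\[
\dist(z,I_j^*)\ge C^{-1}\big(\ell(R)+|\re z-r_j|\big).
\]
These terms therefore also sum to at most $C\ell(R)$.

Define $L(z)=\prod(1-z^2/s^2)$, where $s$ runs over $E$ and the added points, with multiplicity. Since $\int_0^\infty\log|1-z^2/s^2|\dd s=\pi|\im z|$, we have for $z$ as above
\[
\log|L(z)|=\pi d'|\im z|+\sum_j\big(U_j(z)+U_j(-z)\big)+O(\log R).
\]
As $\log R=o(\ell(R))$, this proves \eqref{low}, and also \eqref{up} in the same region. The modulus $|L(x+\ii y)|$ increases with $|y|$, so \eqref{up} holds everywhere after we enlarge $C_0$.
\end{proof}

\subsection{The interpolation operator}
For admissible $W$ and $T>0$, let $X(W,T)$ be the Banach space of functions $\varphi\in L^1(\R)$ that are supported in $[-T,T]$ and have finite norm
\[
\|\varphi\|=\|\varphi\|_{L^1}+\sup_{x\ge0}\e^{W(x)}|\widehat\varphi(x)| .
\]
The weight acts only on the positive frequencies.

\begin{prop}\label{interp}
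Suppose that $\Delta_E(d,r)=o(W(r))$, where $d>0$. Let $I$ be a compact interval with $|I|>2d$, and let $\varepsilon,M>0$. There is a linear map $\Pop$ from $X(W,T)$ to the $C^\infty$ functions supported in $I$ such that $\widehat{\Pop\varphi}=\widehat\varphi$ on $E$, and
\[
|\widehat{\Pop\varphi}(x)|\le C\|\varphi\|\e^{-(1-\varepsilon)W(x)},\qquad
|\widehat{\Pop\varphi}(-x)|\le C\|\varphi\|\e^{-MW(x)},\qquad x\ge0 .
\]
\end{prop}

\begin{proof}
After a translation, which only changes $T$, we may assume that $I=[-b,b]$. Fix $d'\in(d,b)$. It is enough to take $\varepsilon<1/5$ and to prove the first bound with $5\varepsilon$ in place of $\varepsilon$.

We first estimate $\widehat\varphi$ near $\R_+$. Convolving $1_{[-T-1,T+1]}$ with a function from Lemma \ref{weights}$(ii)$, we obtain $\chi_1$ with $\chi_1=1$ on $[-T,T]$ and
\[
|\widehat{\chi_1}(z)|\le C\e^{\pi(T+2)|\im z|-(M_\varepsilon+1)W(|z|)}.
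\]
We have $\widehat\varphi(w)=\frac12\int\widehat\varphi(s)\widehat{\chi_1}(w-s)\dd s$ and $|\widehat\varphi(s)|\le\|\varphi\|\e^{-W(s^+)}$, where $s^+=\max\{s,0\}$. For $x\ge0$ we have $x\le s^++|x-s|$, so \eqref{sub} gives
\[
|\widehat\varphi(x+\ii y)|\le C\|\varphi\|\e^{-(1-\varepsilon)W(x)+\pi(T+2)|y|},\qquad x\ge0 .
\]
Choose $\delta>0$ with $\delta(C_0+\pi(T+2)+\pi b)\le\varepsilon$, and take $\ell$ and $L$ from Lemma \ref{gen}. On the set $\Omega=\{x+\ii y:x\ge0,\ |y|\le\ell(x)+2\}$ we have $W(|w|)/W(\re w)\to1$ as $w\to\infty$. Hence
\begin{equation}\label{omega}
|\widehat\varphi(w)|\,\e^{\pi b|\im w|+C_0\ell(|w|)}\le C\|\varphi\|\e^{-(1-3\varepsilon)W(|w|)},\qquad w\in\Omega .
\end{equation}

Let $x_0>0$ be smaller than all positive zeros of $L$. Put
\[
\vartheta(x+\ii y)=\vartheta_0(x)\,\vartheta_1\big(|y|-\ell(|x|)\big).
\]
Here $\vartheta_0,\vartheta_1$ are smooth with values in $[0,1]$; the function $\vartheta_0$ equals $0$ on $(-\infty,0]$ and $1$ on $[x_0,\infty)$, while $\vartheta_1$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Then $\vartheta$ is Lipschitz, is supported in $\Omega$, and equals $1$ on $E$. The support of $\bar\partial\vartheta$ contains no zero of $L$, and on it $|L(w)|\ge c\,\e^{-C_0\ell(|w|)}$ by \eqref{low}.

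Take $\chi$ as in Lemma \ref{weights}$(ii)$, with $b-d'$ in place of $b$ and $M+M_\varepsilon+1$ in place of $M$. With $\mathrm dA$ denoting area measure, define
\[
\Psi(z)=\vartheta(z)\widehat\varphi(z)-\frac{L(z)}\pi\int_\C\frac{\bar\partial\vartheta(w)\,\widehat\varphi(w)}{L(w)}\,\frac{\widehat\chi(z-w)}{z-w}\dd A(w).
\]
Since $\widehat\chi(0)=1$, we have $\bar\partial\Psi=0$. So $\Psi$ is entire, and $\Psi=\widehat\varphi$ on $E$. By \eqref{up} and \eqref{omega}, the second term has modulus at most
\[
C\|\varphi\|\e^{\pi b|\im z|+\varepsilon W(|z|)}\int_\Omega\e^{-(1-3\varepsilon)W(|w|)-(M+M_\varepsilon+1)W(|z-w|)}\frac{\dd A(w)}{|z-w|}.
\]
By \eqref{sub}, $(1-3\varepsilon)W(|w|)+M_\varepsilon W(|z-w|)\ge(1-4\varepsilon)W(|z|)$. The function $\e^{-W(|\zeta|)}/|\zeta|$ is integrable over $\C$. Using \eqref{omega} for the first term as well, we get
\[
|\Psi(z)|\le C\|\varphi\|\e^{\pi b|\im z|-(1-5\varepsilon)W(|z|)},\qquad z\in\C .
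\]
For $z=-x\le0$, the first term vanishes and $|z-w|\ge x$ on $\Omega$, so $|\Psi(-x)|\le C\|\varphi\|\e^{-MW(x)}$. By the Paley-Wiener theorem, $\Psi$ is the Fourier transform of a smooth function supported in $[-b,b]$. We take this function as $\Pop\varphi$.
\end{proof}

\subsection{The effect of the inversion}

\begin{lem}\label{inv}
Let $I\subset\R\setminus\{0\}$ be a compact interval, and let $\rho>\max_I|t|$. There are $C,c>0$ such that every $\psi\in C^\infty(\R)$ supported in $I$ satisfies
\[
|\widehat{\Jop\psi}(y)|\le C\int_{y/\rho^2}^\infty|\widehat\psi(x)|\dd x+C\e^{-cy}\|\widehat\psi\|_{L^1},\qquad y>0 .
\]
\end{lem}

\begin{proof}
Let $I'=I+[-\delta,\delta]$ and $I''=I+[-2\delta,2\delta]$. We take $\delta$ so small that, for some $\rho_1<\rho$, we have $0<|z|\le\rho_1$ on the rectangle $I''+\ii[0,\delta]$. The entire function
\[
g(z)=\sqrt{y/\pi}\int_{I'}\e^{-y(z-s)^2}\dd s
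\]
has $0\le g\le1$ on $\R$ and $|g(t+\ii h)|\le\e^{yh^2}g(t)$. Moreover, $1-g\le\e^{-\delta^2y}$ on $I$, and $g\le\e^{-\delta^2y}$ at the endpoints of $I''$. Write $\psi=\psi_1+\psi_2$, where
\[
\psi_1(z)=\frac12\int_{-\infty}^{y/\rho^2}\widehat\psi(x)\e^{-\ii\pi xz}\dd x,\qquad\im z\ge0 .
\]
On $\R$ we have $|\psi_2|\le\int_{y/\rho^2}^\infty|\widehat\psi|$ and $|\psi|\le\|\widehat\psi\|_{L^1}$. So, up to errors of the allowed size, $\widehat{\Jop\psi}(y)=\int_I\psi(t)\e^{-\ii\pi y/t}\dd t$ equals
\[
\int_{I''}g(t)\psi_1(t)\e^{-\ii\pi y/t}\dd t .
\]
Put $2c_0=\pi(\rho_1^{-2}-\rho^{-2})$ and $h_0=\min\{\delta,c_0\}$. At $z=t+\ii h$ with $t\in I''$ and $0\le h\le h_0$, the integrand has modulus at most
\[
\|\widehat\psi\|_{L^1}\,g(t)\,\e^{yh^2+\pi hy/\rho^2-\pi hy/|z|^2}\le\|\widehat\psi\|_{L^1}\,g(t)\,\e^{-c_0hy}.
\]
Move the contour to the other three sides of $I''+\ii[0,h_0]$. The top side gives a factor $\e^{-c_0h_0y}$, and the vertical sides give a factor $\e^{-\delta^2y}$.
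\end{proof}

\section{Proofs of the main results}\label{s5}

\subsection{The whole hyperbola}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{sym}, it suffices to treat the pair $(A_+,B_-)$. Assume first that $\DP(A_+)\DP(B_-)<1$, and let $0<\kappa<1-\DP(A_+)\DP(B_-)$. Choose $d_1>\DP(A_+)$ and $d_2>\DP(B_-)$ with $d_1d_2<1-\kappa$. Put
\[
\sigma_1=(\kappa d_1/d_2)^{1/2},\qquad\sigma_2=(\kappa d_2/d_1)^{1/2},
\]
so that $\sigma_1\sigma_2=\kappa$ and
\[
d_1^2+\sigma_1^2<\sigma_1/\sigma_2,\qquad d_2^2+\sigma_2^2<\sigma_2/\sigma_1 .
\]
Let $S_j=\ii\sigma_j+[-d_j,d_j]$ and $G_j=\{\im z>\sigma_j\}$. Since $\im\iota(z)=\im z/|z|^2$, these inequalities say that $\iota(S_1)\subset G_2$ and $\iota(S_2)\subset G_1$. In particular, $S_1$ and $\iota(S_2)$ are disjoint.

Let $K_j$ be a sufficiently small rectangular neighborhood of $S_j$. By Lemma \ref{leo}$(i)$, all hypotheses of Proposition \ref{crit} hold, and the first assertion follows. The resulting decay rates can be made as close to $\sigma_1,\sigma_2$ as we wish.

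Now assume that $\overline D(A_+)\overline D(B_-)<1/11$. After a dilation, both upper densities are less than $d=11^{-1/2}$. Put $s=3/5$ and
\[
K_1=K_2=\{|z-\ii s|\le d\},\qquad G_1=G_2=\ii s+\{\im z>|\re z|\}.
\]
The disk $\iota(K_1)$ has center $\ii s/(s^2-d^2)$ and radius $d/(s^2-d^2)$. It lies in $G_1$ because
\[
s(1+d^2-s^2)>0.43>\sqrt2\,d,
\]
and it is disjoint from $K_1$ because $s+d<1$. Lemma \ref{leo}$(ii)$ and Proposition \ref{crit} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $D(A_+)D(B_-)<1$. The preceding proof gives infinite-dimensional spaces of solutions for which \eqref{decay} holds with $\sigma\tau$ arbitrarily close to $1-D(A_+)D(B_-)$. These solutions vanish on the other two half-axes, so the nonzero ones have $\widehat\mu(x,0)\not\equiv0$ for $x>0$. Proposition \ref{conv} shows that no larger product is possible. The case $D(A_-)D(B_+)<1$ follows by applying $\Rop$.

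Suppose that both products are at least $1$, and that $u_f$ vanishes on the cross and decays exponentially along the axes. Proposition \ref{conv}, applied to $f$ and to $\Rop f$, gives $\widehat f=0$ on both half-lines. Thus $f=0$.
\end{proof}

\subsection{The branch}

\begin{proof}[Proof of Theorem \ref{main3}]
Consider the group $\mathcal G=\{\Iop,\Rop,\Jop,\Rop\Jop\}$, where $\Iop$ is the identity, and put
\[
E_\Iop=A_+,\qquad E_\Rop=A_-,\qquad E_\Jop=B_-,\qquad E_{\Rop\Jop}=B_+ .
\]
By \eqref{sym}, $u_f$ vanishes on $\Lambda_{A,B}\setminus\{(0,0)\}$ if and only if
\begin{equation}\label{four}
\widehat{\Uop f}=0\ \text{ on }E_\Uop\qquad\text{for all }\Uop\in\mathcal G .
\end{equation}
The origin imposes at most one more linear condition, so it is enough to consider \eqref{four}.

\smallskip
\noindent\emph{Step 1: the spaces.} By hypothesis, we can choose $d_\Uop>\DL(E_\Uop)$ and $\delta>0$ such that the numbers $\rho_\Uop=2d_\Uop+3\delta$ satisfy
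\[
\rho_\Uop\,\rho_{\Jop\Uop}<1,\qquad\Uop\in\mathcal G .
\]
Let $I_\Uop=[\delta,2d_\Uop+2\delta]$ for $\Uop=\Iop,\Rop\Jop$, and let $I_\Uop=-[\delta,2d_\Uop+2\delta]$ for $\Uop=\Rop,\Jop$. With these signs, there is a compact set $K\subset\R_+$ that contains the support of $\Uop\psi$ whenever $\Uop\in\mathcal G$ and $\psi$ is supported in $I_\Uop$. Fix a nondegenerate compact interval $I_0\subset\R_+\setminus K$, and choose $T$ with $K\cup I_0\subset[1/T,T]$.

Lemma \ref{weights}$(i)$ gives an admissible $W$ with $\Delta_{E_\Uop}(d_\Uop,r)=o(W(r))$ for all four $\Uop$. Put
\[
W_\Uop(r)=W(\rho_\Uop r),\qquad X_\Uop=X(W_\Uop,T),\qquad X=\bigoplus_{\Uop\in\mathcal G}X_\Uop .
\]
By \eqref{adm}, all fixed dilates of $W$ are admissible and mutually comparable. Choose $\varepsilon>0$ with
\[
(1-2\varepsilon)(\rho_\Uop\rho_{\Jop\Uop})^{-1/2}\ge1+\varepsilon,\qquad\Uop\in\mathcal G .
\]
Let $M$ be large, and let $\Pop_\Uop$ be the operator of Proposition \ref{interp} for the data $E_\Uop,d_\Uop,W_\Uop,I_\Uop,\varepsilon,M$.

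\smallskip
\noindent\emph{Step 2: compactness.} We claim that $\Uop\Vop\Pop_\Vop:X_\Vop\to X_\Uop$ is compact for $\Uop\ne\Vop$. Let $\psi=\Pop_\Vop\varphi$, where $\|\varphi\|\le1$. We first show that
\begin{equation}\label{gain}
|\widehat{\Uop\Vop\psi}(x)|\le C\e^{-(1+\varepsilon)W_\Uop(x)},\qquad x\ge0 .
\end{equation}
If $\Uop\Vop=\Rop$, this follows for large $M$ from the bound for $\widehat\psi(-x)$ in Proposition \ref{interp}. If $\Uop\Vop=\Jop\Rop$, it follows from the same bound and Lemma \ref{inv} applied to $\Rop\psi$. Here we use that $W(x)=o(x)$, so the term $\e^{-cx}$ is harmless. If $\Uop\Vop=\Jop$, then Lemma \ref{inv} with $\rho=\rho_\Vop$ gives
\[
|\widehat{\Jop\psi}(x)|\le C\e^{-(1-2\varepsilon)W_\Vop(x/\rho_\Vop^2)}+C\e^{-cx}.
\]
By \eqref{adm},
\[
W_\Vop(x/\rho_\Vop^2)=W_\Uop\Big(\frac{x}{\rho_\Uop\rho_\Vop}\Big)\ge(\rho_\Uop\rho_\Vop)^{-1/2}W_\Uop(x),
\]
and \eqref{gain} follows from the choice of $\varepsilon$.

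The functions $\Uop\Vop\psi$ are supported in $[-T,T]$. They are bounded in $C^1$, because $\widehat\psi$ decays rapidly and uniformly, and $0\notin I_\Vop$. So they form a precompact subset of $L^1$. A sequence that converges in $L^1$ and satisfies \eqref{gain} converges in $X_\Uop$. This proves the claim.

It follows that the operator $\Kop:X\to X$ defined by
\[
(\Kop\varphi)_\Uop=\sum_{\Vop\ne\Uop}\Uop\Vop\Pop_\Vop\varphi_\Vop
\]
is compact. Hence the range of $\Iop+\Kop$ has finite codimension in $X$.

\smallskip
\noindent\emph{Step 3: extension.} Let $Y$ be the space of smooth functions $f_0$ supported in $I_0$ with $\widehat{f_0}(x)=O(\e^{-M'W(|x|)})$ as $|x|\to\infty$. It contains a continuum of translates of a function from Lemma \ref{weights}$(ii)$, so it is infinite-dimensional. If $M'$ is large enough, Lemma \ref{inv} shows that $(\Uop f_0)_{\Uop\in\mathcal G}\in X$ for all $f_0\in Y$.

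Thus, for all $f_0$ in a subspace of $Y$ of finite codimension, there is $\varphi\in X$ with $(\Iop+\Kop)\varphi=-(\Uop f_0)_{\Uop\in\mathcal G}$. Put
\[
f=f_0+\sum_{\Vop\in\mathcal G}\Vop\Pop_\Vop\varphi_\Vop .
\]
This function is smooth, is supported in $K\cup I_0\subset\R_+$, and equals $f_0$ on $I_0$. For each $\Uop$ we have
\[
\Uop f=\Uop f_0+\Pop_\Uop\varphi_\Uop+(\Kop\varphi)_\Uop=\Pop_\Uop\varphi_\Uop-\varphi_\Uop ,
\]
and the Fourier transform of the right side vanishes on $E_\Uop$. So \eqref{four} holds. The restrictions of these solutions to $I_0$ fill an infinite-dimensional space, which completes the proof.
\end{proof}

\subsection{Perturbations of a lattice-cross}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $|a_n-\alpha n|\le\omega(|n|)$, where $\omega$ is nondecreasing and $\omega(r)=o(r)$. For large $r$, a point $a_n\in[-r,r]$ has $|n|\le2r/\alpha$. Therefore
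\[
\Delta_{A_\pm}(1/\alpha,r)\le1+\frac2\alpha\,\omega(2r/\alpha).
\]
This gives $\DP(A_\pm)\le1/\alpha$, and also $\DL(A_\pm)\le1/\alpha$ if $\sum\omega(n)/n^2<\infty$. The same applies to $B$. So $(a)$ follows from Theorem \ref{main1}, and the implication $(iii)\Rightarrow(ii)$ follows from Theorem \ref{main3}. The implication $(ii)\Rightarrow(i)$ is trivial.

Assume $(i)$. Theorem \ref{A}, applied to the unperturbed cross, excludes $\alpha\beta<4$. If $\alpha\beta=4$, we may take $\alpha=\beta=2$. The function
\[
f(t)=\frac1{1+t}\quad(0<t<1),\qquad f(t)=-\frac1{t(1+t)}\quad(t>1)
\]
has vanishing $1$-periodization and satisfies $t^{-2}f(1/t)=-f(t)$. It therefore spans the one-dimensional space in Theorem \ref{A}. Its support is not compact, so $\alpha\beta>4$.

Finally, suppose that $\sum\omega(n)/n^2=\infty$. We construct $A$ by clustering, in the spirit of the Beurling-Malliavin theorem \cite{BM}. For large $k$, let $m_k$ be the largest power of $2$ not exceeding $\min\{2^k,\omega(2^k)/\alpha\}$. Then $m_k\to\infty$ and $\sum m_k2^{-k}=\infty$. Divide the integers of $[2^k,2^{k+1})$ into consecutive blocks $[n_0,n_0+m_k)$. On each block put
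\[
a_n=\alpha n_0+\alpha(n-n_0)/m_k ,
\]
and put $a_n=\alpha n$ for all other $n$. Then $|a_n-\alpha n|\le\omega(|n|)$.

Let $f$ be supported in $[0,\lambda/\pi]$, with $\|f\|_{L^1}\le1$ and $\widehat f=0$ on $A$. The $m$th derivative of $\widehat f$ is bounded by $\lambda^m$ on $\R$. Put $c_1=\min\{\alpha,\e^{-2}/\lambda\}$, and consider a block of length $m=m_k\ge\alpha/c_1$. The remainder estimate for Lagrange interpolation at the $m$ points of the block gives
\[
|\widehat f(x)|\le\frac{(\lambda c_1m)^m}{m!}\le\e^{-m},\qquad \alpha n_0\le x<\alpha n_0+c_1m .
\]
These intervals are disjoint, and there are $2^k/m_k$ of them for each large $k$. Since $|\widehat f|\le1$, we obtain
\[
\int_\R\frac{\log|\widehat f(x)|}{1+x^2}\dd x\le-c\sum_{k\text{ large}}\frac{m_k}{2^k}=-\infty .
\]
As $\widehat f\in H^\infty(\C_+)$, this forces $f=0$, contrary to $(i)$. Hence $(iii)$ holds.
\end{proof}

\section{Final remarks}\label{s6}

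\subsection{Random crosses}
Let $A$ and $B$ be Poisson processes on $\R$ with intensities $p$ and $q$. Almost surely $n_{A_\pm}(r)=pr+O(r^{2/3})$, and likewise for $B$. So, almost surely, $\AC(\Gamma;\Lambda_{A,B})$ is infinite-dimensional if $pq<1$, and $\AC(\Gamma_+;\Lambda_{A,B})$ is infinite-dimensional if $pq<\frac14$.

\subsection{Two open problems}
We do not know whether $\AC(\Gamma_+;\Lambda_{A,B})$ is infinite-dimensional under the sole assumptions $a_n/n\to\alpha$, $b_n/n\to\beta$ and $\alpha\beta>4$. By Corollary \ref{cor}, a positive answer would require measures whose support is not compact. We also do not know the best constant for the upper densities in Theorem \ref{main1}. It lies between $1/11$ and $1$.

\begin{thebibliography}{99}

\bibitem{BM} A. Beurling, P. Malliavin, \emph{On the closure of characters and the zeros of entire functions}. Acta Math. \textbf{118} (1967), 79--93.

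\bibitem{CHM} F. Canto-Mart\'\i n, H. Hedenmalm, A. Montes-Rodr\'\i guez, \emph{Perron-Frobenius operators and the Klein-Gordon equation revisited}. J. Eur. Math. Soc. \textbf{16} (2014), 31--66; arXiv:1201.0378.

\bibitem{Giri} D. K. Giri, \emph{Fourier nonuniqueness sets for the hyperbola and the Perron-Frobenius operators}. arXiv:2009.09516.

\bibitem{HM1} H. Hedenmalm, A. Montes-Rodr\'\i guez, \emph{Heisenberg uniqueness pairs and the Klein-Gordon equation}. Ann. of Math. \textbf{173} (2011), 1507--1527.

\bibitem{HM2} H. Hedenmalm, A. Montes-Rodr\'\i guez, \emph{The Klein-Gordon equation, the Hilbert transform, and dynamics of Gauss-type maps}. J. Eur. Math. Soc. \textbf{22} (2020), 1703--1757.

\bibitem{Ing} A. E. Ingham, \emph{A note on Fourier transforms}. J. London Math. Soc. \textbf{9} (1934), 29--32.

\bibitem{KNS} A. Kulikov, F. Nazarov, M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}. arXiv:2306.14013.

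\bibitem{Leo} A. F. Leont'ev, \emph{New proof of a theorem on convergence of a sequence of Dirichlet polynomials}. Uspekhi Mat. Nauk \textbf{12} (1957), no. 3, 165--170.

\bibitem{Levin} B. Ya. Levin, \emph{Distribution of zeros of entire functions}. Amer. Math. Soc., Providence, RI, 1980.

\bibitem{Lys} T. K. Lysen, \emph{Discrete Pauli pairs}. arXiv:2605.23079.

\bibitem{LM} Yu. Lyubarskii, E. Malinnikova, \emph{On approximation of subharmonic functions}. J. Anal. Math. \textbf{83} (2001), 121--149.

\bibitem{RR} D. Radchenko, J. P. G. Ramos, \emph{Perturbed lattice crosses and Heisenberg uniqueness pairs}. arXiv:2410.04557.

\bibitem{Wan} Z. Wan, \emph{Heisenberg uniqueness pairs for a hyperbola branch: supercritical nonuniqueness for shifted lattice crosses}. arXiv:2607.17159.

\end{thebibliography}

\end{document}
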